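\documentclass[12pt,reqno]{amsart}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}

\begin{document}

\title[Area integral means and quotients of entire functions]
{\bf Area integral means and Khabibullin's problem\\ on quotients of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the bound proposed by Khabibullin for the types of two entire functions whose
quotient is a given meromorphic function of order $\rho$ in $\C^n$. The best constant is
found within a factor $2\pi/e$ for all $n\ge2$ and $\rho>1$, and its exact asymptotic
behavior is found as $n,\rho\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

For a plurisubharmonic function $u$ on $\C^n$, let $I(u,r)$ denote its mean value over the
sphere $|z|=r$. Every meromorphic function $f$ on $\C^n$ is a quotient $g_0/h_0$ of locally
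coprime entire functions, and its Nevanlinna characteristic is, up to an additive constant,
$$T(r,f)=I(u_f,r),\qquad u_f=\max(\log|g_0|,\log|h_0|).$$
Fix $\rho>0$. For meromorphic $f$ and entire $g$ we consider the types
$$\sigma(f)=\limsup_{r\to\infty}\frac{T(r,f)}{r^\rho},\qquad
\tau(g)=\limsup_{z\to\infty}\frac{\log^+|g(z)|}{|z|^\rho}.$$
By classical theorems of Lindel\"of ($n=1$) and Stoll ($n>1$), $\sigma(f)$ is finite if and
only if $f$ is a quotient of entire functions of finite type. See \cite{K3} for the history.

This paper concerns the best constant in these theorems. Put
$$\sigma^*(f)=\inf\{\max(\tau(g),\tau(h)):\ f=g/h,\ \ g\text{ and }h\text{ entire}\},$$
where $g$ and $h$ may have common factors. Let $R_n(\rho)$ be the smallest number such that
$\sigma^*(f)\le R_n(\rho)\sigma(f)$ whenever $\sigma(f)<\infty$. For $\rho\ge1/2$ we also write
$$P_n(\rho)=\pi\rho\prod_{k=1}^{n-1}\Bigl(1+\frac\rho{2k}\Bigr),$$
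and for $\rho<1/2$ we replace $\pi\rho$ by $\pi\rho/\sin\pi\rho$.

Khabibullin proved in \cite{K1} that $R_1(\rho)=P_1(\rho)$ for every $\rho$, and in \cite{K2}
that $R_n(\rho)=P_n(\rho)$ for every $n$ when $\rho\le1$. For $\rho>1$ he obtained
$$R_n(\rho)\le\pi\rho\prod_{k=1}^{n-1}b\Bigl(\frac\rho{2k}\Bigr)\le e^{n-1}P_n(\rho),$$
where $b(x)=e^x$ for $x<1$ and $b(x)=ex$ for $x\ge1$. The ratio of these two upper bounds
tends to $1$ as $\rho\to\infty$. He then posed the problem \cite[Section 2, Problem 1]{K3}
of proving that
\begin{equation}
\sigma^*(f)\le P_n(\rho)\,\sigma(f)\qquad\text{for all }\rho.
\label{eq1}
\end{equation}

Khabibullin connected this problem, and also the Paley problem in $\C^n$, with a conjectured
integral inequality for functions convex in $\log r$; see \cite{K3,K4}. That inequality was
disproved by Sharipov \cite{S} in a special case and by B\"erd\"ellima \cite{B1} in general.
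Their examples are functions of one real variable and do not decide (\ref{eq1}). A solution
of the Paley problem for lower order greater than $1$, together with estimates for the types
of the maximum and the characteristic, is given in \cite{B2}. To our knowledge,
(\ref{eq1}) has remained open.

We show that (\ref{eq1}) is false, and we find what should replace it. Let
$$\omega(x)=\int_x^1(1-t^2)^{n-1}\,\frac{dt}t,\qquad
L_n(\rho)=\Bigl(\max_{0<x<1}x^\rho\omega(x)\Bigr)^{-1}.$$

\begin{thm}
Suppose $n\ge2$ and $\rho>1$, and put $N=n\rho/(2n+\rho)$.
\begin{enumerate}
\item[(i)] We have
$$\frac12L_n(\rho)\le R_n(\rho)\le\frac\pi eL_n(\rho)\le1.3\sqrt{N+2}\,P_n(\rho).$$
\item[(ii)] If $n\ge7$ and $\rho\ge200$, then $R_n(\rho)>P_n(\rho)$, so (\ref{eq1}) fails.
\item[(iii)] As $\min(n,\rho)\to\infty$,
$$R_n(\rho)=(1+o(1))\sqrt{\frac N{2\pi}}\,P_n(\rho).$$
\end{enumerate}
\label{1}
\end{thm}

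Thus (\ref{eq1}) cannot be repaired by an absolute constant, while the factor $e^{n-1}$ can be
lowered to a multiple of $\sqrt{\min(n,\rho)}$.

One step of our approach has a parallel in the paper \cite{WXZ} of Wang, Xiao, and Zhu on area integral means
with the weight $(1-|w|^2)^\alpha$. They regard an area mean as an average of circle means,
keep only the monotonicity and convexity supplied by Hardy's theorem, and compare at each
radius with the borderline case of that theorem, in which the slope with respect to $\log r$
is constant. Lemma~\ref{3} makes a similar comparison, with $\alpha=n-2$ and with the weight dilated along with the
disk. The constant $P_n(\rho)$ corresponds to circle means proportional to $r^\rho$. For us,
however, the borderline circle means are $m\log^+(r/b)$, and these count a single pole of
multiplicity $m$. They lead both to the upper bound in (i) and to the counterexample.

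We do not know the exact value of $R_n(\rho)$ for fixed $n\ge2$ and $\rho>1$. In particular,
we do not decide whether (\ref{eq1}) survives in the dimensions $2\le n\le6$. No attempt has
been made to optimize the number $200$.

\section{Preliminaries}

From now on $n\ge2$ and $\rho>1$. We abbreviate $P=P_n(\rho)$ and $L=L_n(\rho)$, and we set
$\omega(x)=0$ for $x\ge1$. The probability measure
$$d\nu(x)=2(n-1)x(1-x^2)^{n-2}\,dx$$
on $[0,1]$ has $\nu([x,1])=(1-x^2)^{n-1}$. Integration by parts and the beta integral give,
for $x>0$ and $\operatorname{Re}s>-2$,
\begin{equation}
\int_0^1\log^+\frac tx\,d\nu(t)=\omega(x),\qquad
\int_0^1t^s\,d\nu(t)=\frac1{Q(s)},
\label{eq2}
\end{equation}
where $Q(s)=\prod_{k=1}^{n-1}(1+s/(2k))$. Note that $P=\pi\rho Q(\rho)$.

Let $\D$ be the unit disk and let $dA$ be area measure. If $a$ is subharmonic on $\C$, we write
$S(a,r)$ for its mean over the circle $|w|=r$, and
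$$M(a,r)=\frac{n-1}\pi\int_\D a(rw)(1-|w|^2)^{n-2}\,dA(w)=\int_0^1S(a,rx)\,d\nu(x)$$
for its area integral mean. By the subharmonic form of Hardy's theorem, $S(a,r)$ is
non-decreasing and convex in $\log r$. Area means enter the problem through the following
standard fact.

\begin{lem}
Suppose $u$ is continuous and plurisubharmonic on $\C^n$, $z\in\C^n$, and $a(w)=u(wz)$. Then
$M(a,r)\le I(u,r|z|)$. Equality holds if $u$ depends only on the first coordinate and
$z=(1,0,\dots,0)$.
\label{2}
\end{lem}

\begin{proof}
The case $z=0$ is trivial. After a rotation and a dilation we may assume that
$z=(1,0,\dots,0)$. For $\zeta=(\zeta_1,\zeta')$ on the unit sphere,
$$a(r\zeta_1)\le\frac1{2\pi}\int_0^{2\pi}u(r\zeta_1,re^{i\theta}\zeta')\,d\theta,$$
with equality if $u$ depends only on the first coordinate. Now average over the sphere, on
which $\zeta_1$ has the distribution $\pi^{-1}(n-1)(1-|w|^2)^{n-2}dA(w)$.
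\end{proof}

We next compare with the case of constant slope. Fix a point $x_0\in(0,1)$ at which
$x^\rho\omega(x)$ attains its maximum $1/L$.

\begin{lem}
Suppose $S\ge0$ is convex in $\log r$ on $(0,\infty)$, $B,c\ge0$, and
$$\int_0^1S(rx)\,d\nu(x)\le Br^\rho+c,\qquad r>0.$$
Then
$$S(r)\le\frac{BL}{e\rho}\,r^\rho+\frac c{\rho\,\omega(x_0)},\qquad r>0.$$
The coefficient $L/(e\rho)$ is best possible.
\label{3}
\end{lem}

\begin{proof}
Since $x_0$ is a critical point, $\rho\,\omega(x_0)=-x_0\omega'(x_0)=\nu([x_0,1])$. With
$\gamma=x_0e^{1/\rho}$, it follows from (\ref{eq2}) that
$$\int_{x_0}^1\log\frac x\gamma\,d\nu(x)=\omega(x_0)-\frac1\rho\,\nu([x_0,1])=0.$$
For each $r$, convexity provides a slope $k$ with $S(rx)\ge S(\gamma r)+k\log(x/\gamma)$ for
all $x>0$. We use this on $[x_0,1]$, and $S\ge0$ on $(0,x_0)$, to get
$$Br^\rho+c\ge\rho\,\omega(x_0)S(\gamma r).$$
Replace $r$ by $r/\gamma$ and note that $\gamma^\rho\omega(x_0)=e/L$. This proves the inequality.

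For $b>0$, the function $S(r)=Lb^\rho\log^+(r/b)$ satisfies the hypothesis with $B=1$ and
$c=0$, by (\ref{eq2}). It gives equality at $r=be^{1/\rho}$.
\end{proof}

Let us call a number $C>0$ {\it admissible} if there is a constant $C'$ such that
$$a(1)\le CB+C'c$$
whenever $B,c\ge0$ and $a\ge0$ is a continuous subharmonic function on $\C$ with
$M(a,r)\le Br^\rho+c$ for all $r>0$. For $n\ge3$ we also put
$$\psi(x)=x^{\rho+2}(1-x^2)^{n-2},\qquad E=\frac{\rho^2}{4(n-1)\psi(x_1)},$$
where $x_1=\sqrt{(\rho+2)/(\rho+2n-2)}$ is the maximum point of $\psi$ on $[0,1]$.

\begin{lem}
The following constants are admissible.
\begin{enumerate}
\item[(a)] $\pi L/e$, for all $n\ge2$ and $\rho>1$.
\item[(b)] $s^{-3}E$, for any fixed $s\in(0,1)$, once $\min(n,\rho)$ is large enough.
\end{enumerate}
\label{4}
\end{lem}

\begin{proof}
Let $a$, $B$, and $c$ be as in the definition. By Lemma~\ref{3},
$$S(a,r)\le B_1r^\rho+c_1,\qquad B_1=\frac{BL}{e\rho},\quad c_1=\frac c{\rho\,\omega(x_0)}.$$
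To pass from circle means to values we use an argument that is classical in the Paley problem
for one variable. On the strip $0\le y\le\pi/(2\rho)$ consider the continuous function
$$G(x,y)=\int_{-y}^y\tilde a(x,t)\,dt,\qquad\tilde a(x,t)=a(e^{x+it}).$$
If $\tilde a$ is smooth, then $\Delta G=\int_{-y}^y\Delta\tilde a\,dt\ge0$. By mollifying
$\tilde a$ we see that $G$ is always subharmonic inside the strip. Also $G(x,0)=0$, and
$G\le2\pi(B_1e^{\rho x}+c_1)$ because $a\ge0$. Hence
$$G(x,y)\le2\pi B_1e^{\rho x}\sin\rho y+4\rho c_1y$$
on both edges. The strip has width $\pi/(2\rho)$ and both sides are $O(e^{\rho|x|})$, so the
Phragm\'en--Lindel\"of principle extends the inequality to the interior. Set $x=0$, divide
by $2y$, and let $y\to0$. We obtain $a(1)\le\pi\rho B_1+2\rho c_1$, which proves (a).

The map $w=\xi^{-2/\rho}$ takes the disk $|\xi-1|<s$ conformally onto a domain $\Omega$. The
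sub-mean value inequality on this disk becomes
\begin{equation}
a(1)\le\frac{\rho^2}{4\pi s^2}\int_\Omega a(w)|w|^{-\rho-2}\,dA(w).
\label{eq3}
\end{equation}
For $w\in\Omega$ put $t=\log|w|$. Then, with constants depending only on $s$,
$$t=O(1/\rho),\qquad
\eta:=\frac{x_1^2(e^{2t}-1)}{1-x_1^2}=\frac{(\rho+2)(e^{2t}-1)}{2(n-2)}=O(1/n).$$
For large $n$ we have $\eta<1$, that is, $x_1|w|<1$, and
\begin{align*}
\log\frac{\psi(x_1|w|)}{\psi(x_1)}&=(\rho+2)t+(n-2)\log(1-\eta)\\
&=(\rho+2)\Bigl(t-\frac{e^{2t}-1}2\Bigr)+O(1/n)=O(1/\rho)+O(1/n).
\end{align*}
So $\psi(x_1|w|)\ge s\psi(x_1)$ on $\Omega$ when $\min(n,\rho)$ is large. Taking $r=1/x_1$ and
using $a\ge0$ and (\ref{eq3}), we find that
$$M(a,r)=\frac{n-1}\pi\,r^\rho\int_{|w|<r}a(w)\psi(x_1|w|)|w|^{-\rho-2}\,dA(w)
\ge\frac{s^3r^\rho}E\,a(1).$$
Since $r>1$, this gives $a(1)\le s^{-3}E(B+c)$ and proves (b).
\end{proof}

The lower bound will rest on the fact that zeros of high multiplicity force a large type.
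For $\rho=2$, estimates of this kind are familiar from Fock spaces; compare \cite{BHKM}.

\begin{lem}
Suppose $h\not\equiv0$ is entire on $\C$ and vanishes to order at least $m_j$ at $b_j>0$,
where $b_j\to\infty$ and $m_j/b_j^\rho\to1$. Then $\tau(h)\ge1/2$.
\label{5}
\end{lem}

\begin{proof}
Otherwise $\log|h(w)|\le\kappa|w|^\rho+c$ on $\C$, with $0<\kappa<1/2$ and $c\ge0$. The circle
means of $\log|h|$ are bounded below for $r\ge1$, so there is a constant $c_1$ such that
\begin{equation}
\int_{-\pi}^\pi\log^-|h(re^{i\theta})|\,d\theta\le c_1r^\rho,\qquad r\ge1.
\label{eq4}
\end{equation}
Write $b=b_j$ and $m=m_j$, with $j$ so large that $m>2\kappa b^\rho$. The function
$$h(b\xi^{2/\rho})(1-\xi)^{-m}\exp(-2\kappa b^\rho\xi)$$
is analytic in the disk $|\xi-1|<1$ and continuous on its closure. On the boundary we have
$|\xi|^2=2\operatorname{Re}\xi$, so its modulus is at most $e^c$ there. The maximum principle
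and the inequality $\log|1-\xi|\le-\operatorname{Re}\xi+|\xi|^2/2$ give
$$\log|h(b\xi^{2/\rho})|\le c-(m-2\kappa b^\rho)\operatorname{Re}\xi+\frac m2|\xi|^2$$
in the disk.

Fix $\delta\in(0,1)$. The arc $|\xi|=\delta$, $|\arg\xi|\le\pi/3$, lies in the disk, and
$\operatorname{Re}\xi\ge\delta/2$ on it. Its image under $\xi\mapsto b\xi^{2/\rho}$ is an arc of
angle $4\pi/(3\rho)$ on the circle $|w|^\rho=\delta^2b^\rho$. For large $j$, (\ref{eq4})
therefore implies
$$\frac{4\pi}{3\rho}\Bigl[(m-2\kappa b^\rho)\frac\delta2-\frac{m\delta^2}2-c\Bigr]
\le c_1\delta^2b^\rho.$$
Dividing by $\delta b^\rho$ and letting $j\to\infty$, we get
$2\pi(1-2\kappa-\delta)\le3\rho c_1\delta$. This is false for small $\delta$.
\end{proof}

It remains to compare the constants $L$, $E$, and $P$.

\begin{lem}
With $N=n\rho/(2n+\rho)$, the following statements hold.
\begin{enumerate}
\item[(a)] $E\le L/2$ for $n\ge3$.
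\item[(b)] $\pi L/e\le1.3\sqrt{N+2}\,P$.
\item[(c)] $L/2>P$ for $n\ge7$ and $\rho\ge200$.
\item[(d)] $E=(1+o(1))\sqrt{N/(2\pi)}\,P$ as $\min(n,\rho)\to\infty$.
\end{enumerate}
\label{6}
\end{lem}

\begin{proof}
For $t>0$ let
$$p(t)=\rho Q(\rho)e^{-t}\omega(e^{-t/\rho}),\qquad
p_0(t)=\frac{2(n-1)Q(\rho)}\rho\,\psi(e^{-t/\rho}),$$
where $p_0$ is needed only for $n\ge3$. By the definitions of $L$ and $E$,
\begin{equation}
\frac L2=\frac P{2\pi\max p},\qquad E=\frac P{2\pi\max p_0}.
\label{eq5}
\end{equation}
From (\ref{eq2}) and Fubini's theorem we have $\int_0^1x^{s-1}\omega(x)\,dx=1/(s^2Q(s))$ for
$s>0$. Put $\lambda_k=1+2k/\rho$. The substitution $x=e^{-t/\rho}$ gives, for $y\ge0$,
\begin{align*}
\int_0^\infty e^{-yt}p_0(t)\,dt&=\frac{Q(\rho)}{Q(\rho+\rho y)}
=\prod_{k=1}^{n-1}\frac{\lambda_k}{\lambda_k+y},\\
\int_0^\infty e^{-yt}p(t)\,dt&=\frac1{(1+y)^2}\prod_{k=1}^{n-1}\frac{\lambda_k}{\lambda_k+y}.
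\end{align*}
Thus $p_0$ is the convolution of the exponential probability densities with rates
$\lambda_1,\dots,\lambda_{n-1}$, and $p$ has two further factors with rate $1$. Convolution
with a probability measure does not increase the maximum, so (a) follows from (\ref{eq5}).

The variance of $p$ is
$$V=2+\sum_{k=1}^{n-1}\lambda_k^{-2}\le2+\int_0^n\frac{dx}{(1+2x/\rho)^2}=N+2.$$
Among densities with a given upper bound, a uniform density has the least variance. Hence
$\max p\ge(12V)^{-1/2}$. Since $\sqrt{12}/e<1.3$, we obtain (b) from (\ref{eq5}).

If $0<\mu\le\lambda$, then
$$\frac\mu{\mu+y}=\frac\lambda{\lambda+y}
\Bigl[\frac\mu\lambda+\Bigl(1-\frac\mu\lambda\Bigr)\frac\mu{\mu+y}\Bigr],$$
and the expression in brackets is the Laplace transform of a probability measure. For $n\ge7$
we apply this with $\lambda=\lambda_6$ to the eight rates $1,1,\lambda_1,\dots,\lambda_6$. It
shows that $p$ is the convolution of $\lambda^8t^7e^{-\lambda t}/7!$ with a probability measure.
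For $\rho\ge200$ we conclude that
$$\max p\le\Bigl(1+\frac{12}\rho\Bigr)\frac{7^7e^{-7}}{7!}<1.06\cdot0.15=0.159<\frac1{2\pi}.$$
This proves (c).

Finally, let $\alpha=n-2$ and $\beta=1+\rho/2$. By Stirling's formula,
$$\max p_0=\frac{2\beta}\rho\,\frac{\Gamma(\alpha+\beta+1)}{\Gamma(\alpha+1)\Gamma(\beta+1)}\,
\frac{\alpha^\alpha\beta^\beta}{(\alpha+\beta)^{\alpha+\beta}}
=(1+o(1))\sqrt{\frac{\alpha+\beta}{2\pi\alpha\beta}}.$$
Since $\alpha\beta/(\alpha+\beta)=(1+o(1))N$, part (d) follows from (\ref{eq5}).
\end{proof}

\section{Proof of Main Result}

We will prove that
\begin{equation}
\frac L2\le R_n(\rho)\le C\qquad\text{for every admissible }C.
\label{eq6}
\end{equation}
This implies Theorem~\ref{1}. Indeed, part (i) then follows from Lemmas~\ref{4}(a) and
\ref{6}(b), and part (ii) from Lemma~\ref{6}(c). By Lemmas~\ref{4}(b) and \ref{6}(a), for each
$s\in(0,1)$ we have $E\le R_n(\rho)\le s^{-3}E$ when $\min(n,\rho)$ is large, so part (iii)
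follows from Lemma~\ref{6}(d).

We begin with the left half of (\ref{eq6}). For $j\ge1$ let $b_j=4^{j^2}$ and
$m_j=\lfloor b_j^\rho\rfloor$, and define
$$F(w)=\sum_{j=1}^\infty\frac1{(w-b_j)^{m_j}},\qquad f(z)=F(z_1).$$
The disks $|w-b_j|<2$ are disjoint and $\sum_j2^{-m_j}<1$. Hence $F$ is meromorphic on $\C$,
its poles are the points $b_j$ with multiplicities $m_j$, and
$$\log^+|F(w)|\le\log2+\sum_jm_j\log^+\frac1{|w-b_j|}.$$
The $j$th term vanishes on $|w|=r$ unless $|r-b_j|<1$. In that case its circle mean is
$O(m_j/b_j)$, because $|re^{i\theta}-b_j|\ge(2/\pi)\sqrt{rb_j}\,|\theta|$ for $|\theta|\le\pi$.
Therefore,
$$S(\log^+|F|,r)=O(1+r^{\rho-1}).$$

Write $F=g_0/h_0$, where $g_0$ and $h_0$ are entire on $\C$ without common zeros and
$h_0(0)=1$. Then $u_f=\log|h_0(z_1)|+\log^+|F(z_1)|$, and Jensen's formula gives
$$S(\log|h_0|,r)=\sum_jm_j\log^+\frac r{b_j}.$$
Each term is a multiple of an extremal function in Lemma~\ref{3}. By (\ref{eq2}) and the case
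of equality in Lemma~\ref{2},
$$T(r,f)=\sum_jm_j\,\omega(b_j/r)+O(1+r^{\rho-1}).$$
For $0<x\le1$ we have both $x^\rho\omega(x)\le1/L$ and
$x^\rho\omega(x)\le x\log(1/x)\le\sqrt x$. Consequently, for $b_J\le r<b_{J+1}$,
$$r^{-\rho}\sum_jm_j\,\omega(b_j/r)\le\frac1L+\sum_{j<J}\sqrt{\frac{b_j}{b_J}}
\le\frac1L+J\,2^{1-2J}.$$
So $\sigma(f)\le1/L$, and the radii $r=b_j/x_0$ show that $\sigma(f)=1/L$.

Now let $f=g/h$, with $g$ and $h$ entire on $\C^n$. Choose $z'\in\C^{n-1}$ such that
$h(\cdot,z')\not\equiv0$. The identity
$$h(w,z')g_0(w)=g(w,z')h_0(w)$$
shows that $h(\cdot,z')$ vanishes to order at least $m_j$ at $b_j$. By Lemma~\ref{5},
$\tau(h)\ge\tau(h(\cdot,z'))\ge1/2$. Hence
$$\sigma^*(f)\ge\frac12=\frac L2\,\sigma(f),$$
which is the left half of (\ref{eq6}).

For the right half we follow Khabibullin's balayage method \cite{K2,K3}, phrased in terms of
analytic disks. Two known theorems are needed. The first is due to Poletsky \cite{P} and to Bu
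and Schachermayer \cite{BS}. If $H$ is a continuous real function on $\C^n$, then
\begin{equation}
v(z)=\inf\Bigl\{\frac1{2\pi}\int_0^{2\pi}H(\varphi(e^{i\theta}))\,d\theta:\ \varphi(0)=z\Bigr\}
\label{eq7}
\end{equation}
is plurisubharmonic or identically $-\infty$. Here $\varphi$ runs over the holomorphic maps
from neighborhoods of $\overline\D$ into $\C^n$. The second is the H\"ormander--Bombieri theorem
\cite[Theorems 4.4.4 and 4.4.5]{H}. If $v\not\equiv-\infty$ is plurisubharmonic on $\C^n$, then
there is an entire function $q\not\equiv0$ with
\begin{equation}
\int_{\C^n}|q|^2e^{-2v}(1+|z|^2)^{-3n}\,dV<\infty,
\label{eq8}
\end{equation}
where $dV$ is Lebesgue measure.

Let $C$ be admissible, let $f=g_0/h_0$ be any meromorphic function on $\C^n$ in coprime form,
and suppose $\sigma(f)<\sigma<\infty$. Let $U$ be the convolution of $u_f$ with a smooth radial
probability density supported in the unit ball. Then $U$ is smooth and plurisubharmonic, and
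$U\ge u_f$. Since this convolution commutes with rotations and $T(r,f)$ is non-decreasing, we
have $I(U,r)\le T(r+1,f)$. So there is a constant $c\ge0$ such that
$$I(U,r)-U(0)\le\sigma r^\rho+c,\qquad r\ge0.$$

Given an analytic disk $\varphi$ with $\varphi(0)=0$, put
$$a(w)=\frac1{2\pi}\int_0^{2\pi}U(w\varphi(e^{i\theta}))\,d\theta-U(0),\qquad
B=\frac\sigma{2\pi}\int_0^{2\pi}|\varphi(e^{i\theta})|^\rho\,d\theta.$$
The function $a$ is continuous and subharmonic on $\C$. It is nonnegative, by the sub-mean
value inequality for $\xi\mapsto U(w\varphi(\xi))$. Lemma~\ref{2} and Fubini's theorem give
$M(a,r)\le Br^\rho+c$ for all $r$. Since $C$ is admissible, $a(1)\le CB+C'c$. In terms of
$$H(z)=C\sigma|z|^\rho-U(z),$$
this reads
$$\frac1{2\pi}\int_0^{2\pi}H(\varphi(e^{i\theta}))\,d\theta\ge-U(0)-C'c.$$

The right side is independent of $\varphi$. Thus the function $v$ in (\ref{eq7}) has
$v(0)>-\infty$ and is plurisubharmonic. Constant disks show that $v\le H$, whence
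$$u_f(z)+v(z)\le C\sigma|z|^\rho.$$
Take $q$ as in (\ref{eq8}), and set $g=qg_0$ and $h=qh_0$. Then $f=g/h$ and
$$\int_{\C^n}(|g|^2+|h|^2)e^{-2C\sigma|z|^\rho}(1+|z|^2)^{-3n}\,dV<\infty.$$
The sub-mean value inequality on balls of radius $1$ yields
$$\log(|g(z)|+|h(z)|)\le C\sigma(|z|+1)^\rho+O(\log(2+|z|)).$$
Hence $\sigma^*(f)\le C\sigma$. Letting $\sigma$ decrease to $\sigma(f)$, we obtain the right
half of (\ref{eq6}), and Theorem~\ref{1} is proved.

\section{Further results and remarks}

Suppose $f$ is entire and $\sigma(f)<\infty$. Applying Lemma~\ref{2} to $a(w)=\log^+|f(wz)|$,
we see that $\tau(f)\le C\sigma(f)$ for every admissible $C$. For this inequality, in which no
common factor is available, the constant $P_n(\rho)$ fails in every dimension $n\ge2$ as soon
as $\rho>1$. Like the examples in \cite{S,B1}, ours is a perturbation of the homogeneous case,
but the perturbation has to be made within the class of subharmonic functions.

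\begin{thm}
For every $n\ge2$ and $\rho>1$ there is an entire function $f$ on $\C^n$ such that
$P_n(\rho)\sigma(f)<\tau(f)<\infty$.
\label{7}
\end{thm}

\begin{proof}
Let
$$\Lambda(s)=\frac{\pi s\,Q(s)}{\sin(\pi s/(2\rho))},\qquad\Phi(t)=\frac{\Lambda(\rho+it)}P.$$
Then $\Phi(0)=1$, and $\Phi(-t)=\overline{\Phi(t)}$ for real $t$. The function $\Phi$ is
analytic in the strip $-\rho<\operatorname{Im}t<3\rho$. Since $Q(-2)=0$, it vanishes at
$i(\rho+2)$, and this point lies in the strip because $\rho>1$. If the Fourier transform of a
probability measure is analytic in a strip around the real axis, then it is given there by
the Fourier integral \cite[Theorem 7.1.1]{L}, so it is positive on the imaginary axis. By
Bochner's theorem, $\Phi$ is therefore not positive definite. Thus there are finitely many
real $t_j$ and complex $c_j$ with
$$\sum_{j,k}c_j\overline{c_k}\,\Phi(t_j-t_k)=-1.$$

For small $\varepsilon>0$ and $|\arg w|\le\pi/\rho$, let
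$$W(w)=w^\rho-\varepsilon\sum_{j,k}c_j\overline{c_k}\,\Phi(t_j-t_k)\,w^{\rho+i(t_j-t_k)}.$$
Put $a=(\operatorname{Re}W)^+$ in this sector and $a=0$ elsewhere. We have
$$\operatorname{Re}W(re^{i\theta})=r^\rho(\cos\rho\theta+O(\varepsilon))$$
uniformly, and this is negative near the sides of the sector. So $a$ is subharmonic on $\C$.
On the circle $|w|=r$, it differs from the function equal to $\operatorname{Re}W$ for
$|\theta|<\pi/(2\rho)$, and to $0$ otherwise, only on a set of angles of measure
$O(\varepsilon)$, and only by $O(\varepsilon r^\rho)$. By (\ref{eq2}), for
$\operatorname{Re}s=\rho$,
$$\int_0^1\frac1{2\pi}\int_{-\pi/(2\rho)}^{\pi/(2\rho)}(rxe^{i\theta})^s\,d\theta\,d\nu(x)
=\frac{r^s}{\Lambda(s)}.$$
It follows that, uniformly in $r$,
$$P\,r^{-\rho}M(a,r)=1-\varepsilon\Bigl|\sum_jc_jr^{it_j}\Bigr|^2+O(\varepsilon^2)
\le1+O(\varepsilon^2).$$
On the other hand, there are arbitrarily large $r$ for which all the numbers $r^{it_j}$ are as
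close to $1$ as we please. Hence $\limsup_{r\to\infty}r^{-\rho}a(r)\ge1+\varepsilon$.

Since $a$ is subharmonic of finite order, Yulmukhametov's theorem \cite{Y} provides an entire
function $F$ on $\C$ with $\log|F(w)|=a(w)+O(\log|w|)$ as $w\to\infty$ outside a union of disks
whose radii have a finite sum. Every point is the center of a circle of uniformly bounded
radius that avoids these disks, and $a$ changes by $O(|w|^{\rho-1})$ over bounded distances.
Therefore $\tau(F)\ge1+\varepsilon$, and the maximum principle gives
$\log^+|F|\le a+o(|w|^\rho)$. By Lemma~\ref{2}, the function $f(z)=F(z_1)$ satisfies
$$P\sigma(f)\le1+O(\varepsilon^2)<1+\varepsilon\le\tau(f)<\infty$$
when $\varepsilon$ is small.
\end{proof}

In particular, $P_n(\rho)$ is not admissible for any $n\ge2$ and $\rho>1$. A proof of
(\ref{eq1}) in the cases left open by Theorem~\ref{1} would need more information than the
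area means on individual complex lines.

The proof of Theorem~\ref{1} also applies to zero sets. Suppose $F\not\equiv0$ is entire on
$\C^n$ and $\limsup r^{-\rho}I(\log|F|,r)<\sigma$. With $\log|F|$ in place of $u_f$, we obtain
a nonzero entire multiple of $F$ of type at most $C\sigma$, for any admissible $C$. The function
$h_0(z_1)$ in our example shows that no constant below $L/2$ has this property. So the best
constant for zero sets satisfies all three parts of Theorem~\ref{1}.

We close with the best constant in Khabibullin's integral inequality, which Sharipov \cite{S}
asked for. In our normalization it is the supremum $K$ of
$$4\rho^2\int_0^\infty\frac{S(t)\,t^{2\rho-1}}{(1+t^{2\rho})^2}\,dt$$
over all non-decreasing $S$ that satisfy the hypotheses of Lemma~\ref{3} with $B=1$ and $c=0$.
The conjecture in \cite{K4} was that $K=P$. Lemma~\ref{3} gives $K\le\pi L/e$. For the extremal
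function in that lemma the integral equals $Lb^\rho\log(1+b^{-2\rho})$, and we may take
$b^\rho=1/2$. Thus
$$0.80\,L_n(\rho)<K<1.16\,L_n(\rho)$$
for all $n\ge2$ and $\rho>1$.

\begin{thebibliography}{99}

\bibitem{B1} A. B\"erd\"ellima, On Khabibullin's conjecture about pair of integral
inequalities, {\it Ufimsk. Mat. Zh.} {\bf 10} (2018), no.~3, 121--134.

\bibitem{B2} A. B\"erd\"ellima, Paley problem for plurisubharmonic functions of lower order
$\rho>1$, {\it Studia Math.}, online first; see also {\it arXiv}:2105.04275.

\bibitem{BHKM} A. Borichev, A. Hartmann, K. Kellay, and X. Massaneda, Geometric conditions for
multiple sampling and interpolation in the Fock space, {\it Adv. Math.} {\bf 304} (2017),
1262--1295.

\bibitem{BS} S. Bu and W. Schachermayer, Approximation of Jensen measures by image measures
under holomorphic functions and applications, {\it Trans. Amer. Math. Soc.} {\bf 331} (1992),
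585--608.

\bibitem{H} L. H\"ormander, {\it An Introduction to Complex Analysis in Several Variables},
third edition, North-Holland, Amsterdam, 1990.

\bibitem{K1} B. N. Khabibullin, On the type of entire and meromorphic functions,
{\it Mat. Sb.} {\bf 183} (1992), no.~11, 35--44.

\bibitem{K2} B. N. Khabibullin, The theorem on the least majorant and its applications II,
{\it Izv. Ross. Akad. Nauk Ser. Mat.} {\bf 57} (1993), no.~3, 70--91.

\bibitem{K3} B. N. Khabibullin, The representation of a meromorphic function as the quotient of
entire functions and Paley problem in $\C^n$: survey of some results, {\it Mat. Fiz. Anal.
Geom.} {\bf 9} (2002), 146--167; {\it arXiv}:math/0502433.

\bibitem{K4} B. N. Khabibullin, A conjecture on some estimates for integrals,
{\it arXiv}:1005.3913.

\bibitem{L} E. Lukacs, {\it Characteristic Functions}, second edition, Griffin, London, 1970.

\bibitem{P} E. A. Poletsky, Plurisubharmonic functions as solutions of variational problems,
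{\it Proc. Sympos. Pure Math.} {\bf 52} (1991), Part 1, 163--171.

\bibitem{S} R. A. Sharipov, A counterexample to Khabibullin's conjecture for integral
inequalities, {\it arXiv}:1008.2738.

\bibitem{WXZ} C. Wang, J. Xiao, and K. Zhu, Logarithmic convexity of area integral means for
analytic functions II, {\it J. Aust. Math. Soc.} {\bf 98} (2015), 117--128.

\bibitem{Y} R. S. Yulmukhametov, Approximation of subharmonic functions, {\it Anal. Math.}
{\bf 11} (1985), 257--282.

\end{thebibliography}
\end{document}
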